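# A short proof of the Ma–Yuan stability theorems for long cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Yuan proved a general stability theorem for 2-connected graphs with many cliques and no long cycle, and deduced a clique version of the Erdős–Gallai stability theorem. We give a short proof of both results, in which a toughness lemma replaces their classification of longest paths. The clique version is obtained for every number of vertices.

## 1. Introduction

Throughout, $n\ge k\ge5$, $s\ge2$, $\ell=\lfloor (k-1)/2\rfloor$ and $\varepsilon=k-2\ell-1\in\{0,1\}$. A path or cycle is *long* if it has at least $k$ vertices. **The letter $G$ always denotes a 2-connected $n$-vertex graph with no long cycle**, and $N_s(G)$ is its number of $s$-cliques.

The *core* $H$ of $G$ is what remains after repeatedly deleting vertices of degree less than $\ell$. We identify $H$ with its vertex set, and write $G^+$ for $G$ with $H$ made into a clique.

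The graph $H(n,k,a)$ consists of a clique of order $k-a$ and $n-k+a$ further vertices, all joined to the same $a$ vertices of the clique. Its number of $s$-cliques is
$$h(a)=\binom{k-a}{s}+(n-k+a)\binom a{s-1},$$
which is a convex function of $a$.

### Known results

Sharpening the Erdős–Gallai theorem [4], Kopylov [8] (for $s=2$) and Luo [9] proved that $N_s(G)\le\max\{h(2),h(\ell)\}$. Stability versions for $s=2$ are due to Füredi, Kostochka, Luo and Verstraëte [5, 6] and to Ma and Ning [10].

The main result of Ma and Yuan [11, Theorem 4.1] is the following. The family $\mathcal K_{k,\alpha}$ is discussed below.

**Theorem 1.** *Let $\alpha\ge0$, $a=\ell-\alpha$ and $2\le\beta\le a$. Suppose that $G$ contains no member of $\mathcal K_{k,\alpha}$, and that adding any edge creates such a member or a long cycle. If $N_s(G)>\max\{h(a),h(\beta)\}$, then $\omega(G)>k-\beta$ or $|H|<k-a$.*

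From it they deduced their clique stability theorem [11, Theorem 1.1] for sufficiently large $n$. We prove it in the following form.

**Theorem 2.** *Let $s\le\max\{2,\ell-1\}$ and $(\ell,s)\ne(4,3)$. Suppose that $\ell=2$ or $N_s(G)>\max\{h(2),h(\ell-1)\}$. Then deleting at most $\ell$ vertices from $G$ leaves a star forest. If $k$ is odd and $k\ne7$, then $G\subseteq H(n,k,\ell)$.*

For $\ell\ge3$ and $n\ge k+2^k$ we have $h(2)\le h(\ell-1)$, so this contains [11, Theorem 1.1]. For $\ell\ge4$ the graph $H(n,k,2)$ violates the conclusion, so the term $h(2)$ is necessary.

### What is new

The proof in [11] classifies the graphs spanned by longest paths with both ends in the core (see also [12]). It then examines, type by type, how a new edge can create such a graph. I know of no other proof.

We neither use nor reprove that classification. If $|H|\ge k$, a count on a longest cycle determines the structure (Lemma 7). If $|H|<k$, an extremal choice of ears reduces the problem to a graph on at most $k$ vertices, where a toughness lemma applies (Lemma 8).

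Ma and Yuan proposed a conjecture as a route to all $n$, and Ji and Ye [7] proved it. Theorem 2 does not need it.

The peeling and counting method is due to Kopylov and Luo, and toughness to Chvátal [2]. The path rotations go back to Dirac, Ore and Pósa. Lemma 7 is a form of a theorem of Voss [14], also treated in [13, 15], and we prove it directly.

### The forbidden family

A *frame* of *width* $c$, where $2\le c\le\ell$, consists of a path
$$\Pi=v_1D_1v_2\cdots D_{c-1}v_c$$
and two cliques $A,B$ of order $\ell+1-c$. These three parts are disjoint, the *gaps* $D_i$ are nonempty paths, and $A\cup B$ is complete to $C=\{v_1,\dots,v_c\}$. A frame is *tight* if all gaps are single vertices, and *long* if it has at least $k$ vertices. We often use the following fact.

**(1)** Two disjoint paths, possibly trivial, that avoid $A\cup B$ and have their ends in $C$ can be joined into a cycle through all of $A$ and $B$.

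If a frame has no long cycle, applying (1) to $\Pi-D_i$ gives $\sum_{j\ne i}(|D_j|-1)\le\varepsilon$. Hence:

**(2)** Let a long frame of width $c\ge3$ have $m$ vertices and no long cycle. Either $m=k$ and all gaps are single vertices, except for $\varepsilon$ gaps of order two; or $k$ is even, $c=3$, $m=k+1$ and both gaps have order two.

For even $k$ we need three variants.

- $F(\ell)$ is a tight frame of width $\ell$ with one more vertex complete to $C$. A copy in $G$ is *clean* if its three vertices off $\Pi$ are independent in $G$.
- An *$F_2$-frame* is a tight frame with one more vertex, joined to $v_1$ and to one vertex of $A$.
- In a *lopsided frame*, $A$ is instead a connected graph of order $\ell+2-c$. Each vertex of $A$ has exactly $\ell$ neighbours in $A\cup C$, and both $v_1$ and $v_c$ have neighbours in $A$. The gaps are single vertices unless $c=2$.

To find a lopsided frame, "at least $\ell$ neighbours" suffices: fix disjoint edges from $A$ to $v_1$ and $v_c$, and delete other $A$–$C$ edges as needed.

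We have $\mathcal K_{k,0}=\emptyset$. For $\alpha\ge1$ we prove Theorem 1 for **every** family with the following two properties.

**(K1)** The family contains each of these graphs that has no long cycle:

- long frames of width 2 or width greater than $a$;
- for even $k$: lopsided frames of those widths, $F(\ell)$, the $F_2$-frame of width $a$, and, if $a=3$, long frames of width 3.

**(K2)** Every member other than $F(\ell)$ has a long path whose ends each have at least $\ell$ neighbours on it.

Both properties are immediate from the definitions in [11], where $r=\ell+1-c$. By (2), our long frames are of Type I, or of Type II with $|A|=r$; for even $k$, those of width 3 are $F_0$ and $F_4$. Lopsided frames are of Type II with $|A|=r+1$, and $F_2$-frames are the graphs $F_2(k,k,r)$. The path in (K2) is the Hamilton path from $A$ to $B$ that every member of $\mathcal F(m,k,r)$ has.

## 2. Tools

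We quote two classical facts about 2-connected graphs.

**(P)** (Pósa's lemma; see [1, 8].) If the ends of a long path have $d$ and $d'$ neighbours on it and $d+d'\ge k$, then there is a long cycle.

**(M)** (Menger's theorem in augmenting form; see [3, §3.3].) Any two sets $X,Y$ of at least two vertices each are joined by two disjoint $X$–$Y$ paths. These can be chosen so that their ends include the ends of any given $X$–$Y$ path.

On an oriented path or cycle, $u^+$ and $u^-$ are the successor and predecessor of $u$; we use the same notation for sets. For a cycle $Z$, the components of $Z-C$ are its *arcs*.

An *ear* on a set $U$ is a path with distinct ends in $U$ and a nonempty interior outside $U$. Its *weight* is its number of inner vertices. We use three elementary observations.

**(L)** Let $R$ be a path from $x$ to a neighbour $v$ of $x$, and let $u\in R-v$. Let $u'$ be the first neighbour of $x$ after $u$. The $u$–$v$ path $uRx\,u'Rv$ contains $x$, all its neighbours on $R$, and all but at most one of their predecessors.

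**(O)** The vertices of an $x$–$y$ path span a cycle if $x\sim z^+$ and $y\sim z$ for some $z$.

In particular, let $R$ be an ear with ends $u,v$ on a cycle $Z$, and suppose that $V(Z\cup R)$ spans no cycle. Then $u,v$ are not consecutive. Also $u^+,v^+$ are the ends of the spanning path $u^+\overrightarrow Z vRu\overleftarrow Z v^+$. So they are nonadjacent and have no two consecutive common neighbours on $Z$.

**(X)** Any edge $uv$ can be added to a linear forest, keeping it a linear forest, after deleting at most two old edges. One deletion suffices if $u$ has degree at most one.

**Lemma 1.** *Let $|U|\ge2$ and let $Q$ be a component of $G-U$. Every edge of $Q$ lies on an ear on $U$. If all ears through $Q$ have weight at most two, then $Q$ is a star; if moreover $|Q|\ge3$, each leaf has exactly one neighbour in $U$.*

*Proof.* The first claim is (M). Assume all weights are at most two, and let $uxyv$ be an ear through an edge $xy$ of $Q$. Any other neighbour $x'\in Q$ of $x$ has a neighbour in $U$, and this can only be $v$. Likewise any other neighbour $y'\in Q$ of $y$ is adjacent in $U$ to $u$ alone. If both exist, then $vx'xyy'u$ is an ear of weight four. So every edge of $Q$ contains a leaf. ∎

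A vertex set is *split* if it has a partition $A\cup B\cup C$ with no $A$–$B$ edges and
$$|B\cup C|=\ell+1\le|A\cup C|\le k-\ell.$$

**Lemma 2.** *Let $a<\ell$. Suppose that $G$ reduces to a split set by successively deleting vertices of degree at most $a$, except that one of them may have degree up to $\ell$ if $|A\cup C|<k-\ell$. Then $N_s(G)\le h(a)$. In particular, if $H$ is split, then $N_s(G)\le h(\ell-1)$.*

*Proof.* Go on to delete $B$, at degrees at most $\ell,\ell-1,\dots$. This leaves $p=|A\cup C|>\ell$ vertices. In total, at most $k-a-p$ deleted vertices had degree above $a$. Thus
$$N_s(G)\le\binom ps+(k-a-p)\binom{\ell}{s-1}+(n-k+a)\binom a{s-1}\le h(a).\qquad∎$$

**Lemma 3** (Kopylov, Luo). *If $G$ is edge-maximal without a long cycle and $\omega(G)=k-b$, then $b\ge2$ and $N_s(G)\le h(b)$.*

*Proof.* Fix a maximum clique $K$. Delete vertices outside $K$ of degree at most $b$ while possible, leaving a set $U$.

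Suppose that $U\ne K$. Some vertex of $U\setminus K$ has a non-neighbour in $K$, and by maximality a long path joins the two. Take a longest path from $K$ to $U$. Its second end is not in $K$, since it would then close to a long cycle. So its ends have at least $k-b-1$ and $b+1$ neighbours on it, contrary to (P).

Thus $U=K$, which gives the bound. As $G$ has minimum degree at least two, $b\ge2$. ∎

**Lemma 4.** *If $H$ is nonempty, it is 2-connected.*

*Proof.* Otherwise write $H=H_1\cup H_2$, separated by the empty set if $H$ is disconnected and by a cut vertex if not. Take an $H_1$–$H_2$ path in $G$, trivial in the second case. Extend it maximally within $H_1$ at one end and within $H_2$ at the other, obtaining a path $P$ from $x$ to $y$.

Let $v$ be the last $H$-neighbour of $x$ on $P$, and $v'$ the first $H$-neighbour of $y$. By (M), two disjoint paths join $xPv$ to $v'Py$, with $v,v'$ among their ends. By (L) they extend to a cycle containing $N_H[x]\cup N_H[y]$.

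If $v\ne v'$, this union has at least $2\ell+2$ vertices. If $v=v'$, it has at least $2\ell+1$, and the nontrivial joining path has an inner vertex. Either way the cycle is long. ∎

## 3. Graphs containing a frame

**Lemma 5.** *Suppose that $G$ contains a long frame of width $c\ge3$.*

*(i) $A$ and $B$ are components of $G-C$. All other components are stars, and are single vertices if $k$ is odd.*

*(ii) If $c\le a<\ell$, then $N_s(G)\le h(a)$, unless $k$ is even and $c=a=3$.*

*Proof.* Fix $A,B,C$, choose $\Pi$ longest, and let the frame have $m$ vertices. Call a gap *short* if it has order $m-k+1$. By (2), all gaps but at most one are short. Deleting a short gap and applying (1) gives a $(k-1)$-cycle.

Let $R$ be a path between distinct vertices $u,v$ of the frame, with no inner vertex in the frame. Each of the following situations gives a long cycle.

- *$u\in A$ and $v\in B$.* There is a cycle through the whole frame.
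- *$u\in A$ and $v$ is in a gap.* Cut $\Pi$ between $v$ and a neighbour in $C$. Join $v$ through $R$ and $A$ to the other piece, and close up through $B$.
- *$u\in A$, $v\in A\cup C$, and $R$ has an inner vertex.* Delete a short gap, chosen next to $v$ if $v$ is an inner vertex of $\Pi$. The $(k-1)$-cycle can be chosen to use $uv$. Replace this edge by $R$.
- *$u$ and $v$ are in different gaps.* Cut $\Pi$ just before both or just after both, add $R$, and apply (1). If one gap is a single vertex, one of these choices loses no vertex. Otherwise $m=k+1$, and one choice loses at most one vertex.

By 2-connectivity, $A$ is therefore a component of $G-C$, and so is $B$. Also, different gaps lie in different components.

By Lemma 1, it remains for (i) to exclude an ear $E$ on $C$ that avoids $A\cup B$ and has weight at least $2+\varepsilon$. Such an ear meets at most one gap.

*If $E$ meets no gap,* exchange it for two gaps by (X). These have at most $m-k+2+\varepsilon$ vertices in total, so (1) gives a long cycle.

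*If $E$ meets $D_i=\{z\}$,* then one half of $E$, from $z$ to some $v_j$, has an inner vertex. By symmetry $j>i$. Replace the edge $zv_{i+1}$ by this half. If $j\in\{i+1,c\}$, this lengthens $\Pi$. Otherwise delete a short gap next to $v_j$, and (1) gives a long cycle.

*If $E$ meets a gap $D_i$ of order two,* then $E$ has weight at least three and all other gaps are short. We may assume that $E$ has an end in $\{v_i,v_{i+1}\}$. If it does not, orient $E$ so that an inner vertex outside $D_i$ precedes its last vertex in $D_i$. Leave $E$ at that last vertex and follow $\Pi$ to $C$, through the other vertex of $D_i$ if it is still unused. The new ear has weight at least three.

Now replace $D_i$ by $E$. Either $\Pi$ becomes longer, or by (X) deleting one more gap leaves two paths, and (1) gives a long cycle. This proves (i).

For (ii), note that $A\cup B\cup C$ is split. By Lemma 1, the stars can be deleted at degrees at most $c$, except that each two-vertex component complete to $C$ needs one deletion at degree $c+1$. So Lemma 2 applies if $k$ is odd or $c<a$.

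If $c=a\ge4$, only the two-vertex gap can be such a component. Any other could replace a one-vertex gap, contrary to (2). So Lemma 2 applies again. ∎

**Lemma 6.** *If $\ell\ge3$ and $G$ contains a clean $F(\ell)$, then deleting some $\ell$ vertices leaves a star forest.*

*Proof.* By Lemma 5, we may assume that there is no long frame of width $\ell$. Call the three vertices off $\Pi$ *spare*.

Suppose that a path in $G-C$ joins two vertices of the copy, and take a shortest one. If both ends are spare, it has an inner vertex and closes $\Pi$ to a long cycle. If exactly one is spare, it lengthens a gap and gives a long frame. If neither is, cut $\Pi$ before both ends, add the path, and link the two pieces by a spare vertex. This also gives a long frame.

So an ear $E$ on $C$ has at most one inner vertex in the copy. Add $E$ to $\Pi$, deleting the gap it meets, if any, and at most two more gaps by (X). This leaves at most three paths, and at most two if $E$ contains a spare vertex. Join them into a cycle with unused spare vertices.

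This cycle has $2\ell-1$ vertices besides the interior of $E$. Hence $E$ has weight at most two, and Lemma 1 applies. ∎

## 4. Large cores

**Lemma 7.** *If $|H|\ge k$, then $H$ contains a frame whose cliques $A,B$ are components of $H-C$. This frame is long or extends to a clean $F(\ell)$.*

*If $\ell\ge3$ and its width is 2, then its gap has at least $\ell-1$ vertices. In that case $H$ also reduces to $\ell+1$ or $k-\ell$ vertices by deleting $(\ell-1)$-cliques that each have only two outside neighbours in $H$.*

*Proof.* Work in $H$, which is 2-connected. Let $Z$ be a longest cycle, so $|Z|\le2\ell+1$. Let $T$ be a component of $H-Z$, with neighbourhood $C$.

Take a longest path $uz_1\cdots z_j$ with $u\in Z$ and all $z_i\in T$. Let $z_j$ have $t$ neighbours on $Z-u$, so $j+t\ge\ell$.

If $t=0$, apply (M) and (L) to the segment from the first neighbour of $z_j$ to $z_j$. This gives an ear on $Z$ containing $N[z_j]$, hence of weight at least $\ell$. That forces $|Z|\ge2\ell+2$. So $t\ge1$.

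These $t$ neighbours are nonconsecutive on $Z$, and each is at distance at least $j+1$ from $u$ along $Z$. Thus $|Z|\ge2(j+t)$. It follows that $j+t=\ell$ and that $z_j$ is adjacent to the whole path.

The same applies to each $z_i$, using the path $uz_1\cdots z_{i-1}z_j\cdots z_i$. Hence $T=\{z_1,\dots,z_j\}$ is a clique. Now any vertex of $C$ can serve as $u$, so $T$ is complete to $C$ and $|C|=t+1$. Every arc of $Z-C$ has at least $j$ vertices, so
$$2\ell+1\ge|Z|\ge(j+1)(t+1)=2\ell+(j-1)(t-1).$$
Therefore some arc $T'$ has exactly $j$ vertices, and if $|C|\ge3$ then all arcs have at most two.

Replacing $T'$ by $T$ gives another longest cycle $Z'$. By the above, the component of $H-Z'$ containing $T'$ is a clique complete to its neighbourhood. It could replace $T$ on $Z'$, so it equals $T'$.

Its neighbourhood is $C$. This is clear if $|C|=2$. Otherwise $Z-C=C^+\cup C^-$, both sets are independent by (O), and $T'$ meets both. So $T'$ has no neighbour in another arc.

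Thus $T$, $T'$ and $Z-T'$ form a frame with $|Z|+j$ vertices. It is long unless $j=1$, $|Z|=2\ell$ and $k$ is even.

In that case every vertex of $Z-C$ can serve as $T'$, and so has neighbourhood $C$. Since $|H|\ge k$, there is another component of $H-Z$, and its neighbours lie in $C$. Any two vertices of $C$ are at distance two on some cycle spanning $V(Z)$, so this component is a single vertex. It completes a clean $F(\ell)$.

Finally, choose $T$ smallest. If $|C|=2$, then all components of $H-Z$ are $(\ell-1)$-cliques with two neighbours. Deleting them and $T'$ leaves $|Z|-\ell+1\in\{\ell+1,k-\ell\}$ vertices. ∎

## 5. Small cores

The following toughness lemma is the main step.

**Lemma 8.** *Let $\Gamma$ be a non-Hamiltonian graph on $N\le2\ell+2$ vertices, partitioned into sets $H$ and $W$. Suppose that $\delta(\Gamma[H])\ge\ell$, that $W$ is nonempty and independent, and that making $H$ a clique makes $\Gamma$ Hamiltonian. Then one of the following holds.*

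*(i) For some nonempty $S$, the graph $\Gamma-S$ has more than $|S|$ components.*

*(ii) $N=2\ell+2$, at most one vertex of $W$ has degree greater than $|W|$, and $H$ has a partition $A\cup B\cup C$ with $A,B\ne\emptyset$, no $A$–$B$ edges and $|A\cup C|=|B\cup C|=\ell+1$.*

*Proof.* Both conclusions survive deleting edges. So, after adding edges inside $H$, we may assume that $\Gamma$ has a Hamilton path $x_1\cdots x_N$ with both ends in $H$. Assume that (i) fails.

**Step 1: $\Gamma-z$ is non-Hamiltonian for every $z\in H$.** Otherwise $S=N(z)$ consists of $\ell$ nonconsecutive vertices on a cycle of length at most $2\ell+1$. All arcs are single vertices, except possibly one of order two. By (O), $S^+$ and $S^-$ are independent, so no edge joins two arcs. This gives (i).

**Step 2: a separator.** Colour $x_ix_{i+1}$ red if $x_{i+1}\in N_H(x_1)$, and blue if $x_i\in N_H(x_N)$. By (O) no edge has both colours, so at most one edge is uncoloured.

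An uncoloured edge cannot both follow all red edges and precede all blue ones, since then $W=\emptyset$. So, reversing the path if necessary, we may assume that all edges before the first blue edge $x_{r+1}x_{r+2}$ are red.

Let $T=\{x_1,\dots,x_r\}\subseteq H$, and let $Z$ be the cycle $x_{r+1}\cdots x_Nx_{r+1}$. By Step 1, $r\ge2$. Let $C$ be the set of neighbours of $T$ on $Z$, and put $c=|C|$.

Each $x_i\in T$ starts the Hamilton path $x_i\cdots x_1x_{i+1}\cdots x_N$. So by (O), $C$ avoids $N_H(x_N)^+$. Together with the degree condition, this gives
$$\ell+1\le|T\cup C|\le N-\ell\le\ell+2.$$
In particular, each vertex of $T$ misses at most one other vertex of $T\cup C$.

Any distinct $u,v\in C$ are the ends of an ear with interior $T$. Indeed, $x_1\cdots x_r$ works in one direction unless $x_1$ and $x_r$ both miss the same vertex, say $u$. In that case take $x_i\sim u$ and use $ux_i\cdots x_1x_{i+1}\cdots x_rv$.

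So (O) applies to $C$ on every oriented Hamilton cycle $Z$ of $\Gamma-T$. In particular, $C^+$ and $C^-$ are independent and disjoint from $C$. Since $|Z\setminus C^-|=N-|T\cup C|\le\ell+1$, we obtain:

**(3)** For $y\in C^-\cap H$, the set $N_H(y)$ contains all but at most one vertex of $Z\setminus C^-$.

**Step 3: on every such cycle, $|C^-\cap H|\le1$.** Suppose that $y,d\in C^-\cap H$ are distinct. If $d^-\in C$, then $T$ can replace $d$. If $y\sim d^-$, then $T$ closes the path $y^+\overrightarrow Z d^-\,y\overleftarrow Z d^+$. Both contradict Step 1.

Hence $d^-\notin C$, and by (3), $y$ is adjacent to all of $Z\setminus C^-$ except $d^-$. The same holds with $y$ and $d$ exchanged.

For $v\in C$, the vertices $v$ and $v^+$ are not both common neighbours of $y$ and $d$. Therefore $v^+\in C^-\cup\{y^-,d^-\}$. So the arcs of $Z-C$ are $y^-y$, $d^-d$ and single vertices. No edge joins two of them, which gives (i) with $S=C$, a contradiction.

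**Step 4: the structure of $H$.** Return to the original $Z$, and put $y=x_N\in C^-$. By Step 3, $W\supseteq C^-\setminus\{y\}$. By (3), $W$ has at most one further vertex.

Suppose that it has none. Step 3 for the reverse orientation gives $W\subseteq C^+$. So the arcs are the vertices of $W$ and one arc $Q\subseteq H$ ending at $y$.

As (i) fails, some $d\in W$ is adjacent to some $u\in Q$, necessarily an inner vertex of $Q$. Then $y\not\sim u^-$, by (O) applied to the Hamilton path from $y$ through $T$ to $d$. Since $|Q\cup C|\le\ell+2$, both $y$ and $u^-$ are complete to $C$. Move the segment $u\cdots y$ to between $d$ and $d^+$. On the new cycle both $u^-$ and $y$ lie in $C^-$, contrary to Step 3.

So $|W|=c$. Equality in (3) gives $N=2\ell+2$ and $|T\cup C|=\ell+1$. With $B=H\setminus(T\cup C)$, we also have $|B\cup C|=\ell+1$. Thus $C\subseteq H$, and $T$ and $B$ are cliques complete to $C$.

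**Step 5: each $w\in C^-\setminus\{y\}$ has degree at most $c$.** This will prove (ii). Suppose that $S=N(w)$ has more than $c$ vertices. Note that $S\subseteq B\cup C$.

Since $y\sim w^-$, the construction in Step 3 gives a Hamilton cycle $Y$ of $\Gamma-w$ with $T$ as a segment. From now on, successors refer to $Y$.

By (O), $S^+$ is independent. It has at most one vertex in $C$, since two would have consecutive common neighbours in $T$. So $|S^+\cap H|\le2$, with equality only for one vertex of $T$ and one of $B$. The same holds for $S^-$.

But $Y$ has only $c-1$ vertices outside $H$. Hence $|S|=c+1$, and the arcs of $Y-S$ are the vertices of $W\setminus\{w\}$, the segment $T$, and one arc $Q\subseteq B\cup C$ starting at some $y'\in B$.

For every $u\in Q$ we have $y'\sim u^+$. By (O), no other vertex of $S^+$ is adjacent to $u$. So $Q$ has no neighbours in $W$ or $T$. Thus $\Gamma-S$ has $c+2$ components, which gives (i), a contradiction. ∎

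**Lemma 9.** *Let $2\le a<\ell$ and $k-a\le|H|<k$. If $G^+$ has a long cycle, then one of the following holds.*

*(a) $G$ contains a long frame of width at least 3, or a clean $F(\ell)$.*

*(b) $N_s(G)\le h(a)$.*

*(c) $H$ is split and $G$ contains a graph listed in (K1).*

*Proof.* Put $q=k-|H|$, so $1\le q\le a$. A *system* is a set of internally disjoint ears on $H$ which, viewed as edges, form a linear forest.

A long cycle of $G^+$ uses an edge inside $H$, so it gives a system of total weight at least $q$. Choose such a system with the least number $p$ of ears. Then $p\le q$.

**The choice of $\Gamma$.** First suppose that $p=q\ge2$. Then all ears of the system have weight one. Let $W$ be the set of their inner vertices.

We claim that $G-H$ has no edge. By (M), such an edge would lie on a path $R$ with distinct ends in $H\cup W$ and no inner vertex there. At each end in $W$, delete its ear and prolong $R$ along one of the two freed edges, keeping the ends of $R$ distinct. If both ends were in $W$, choose the new ends in different paths of the remaining forest.

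By (X), $R$ can then join the system at a total cost of at most two old ears. As $R$ has weight at least two, $q-1$ ears suffice, a contradiction.

Call a vertex outside $H$ *heavy* if its degree exceeds $a$. A linear forest with $q-1$ edges has at most $q-2$ vertices of degree two. So a heavy vertex has three neighbours of degree at most one in that forest, and two of them lie in different paths. Thus a heavy vertex outside $W$ can replace any vertex of $W$. We may therefore assume:

**(4)** Either all vertices of $W$ are heavy, or $W$ contains all heavy vertices.

In this case put $\Gamma=G[H\cup W]$. If instead $p<q$ or $q=1$, form $\Gamma$ from $G[H]$ and the system by contracting the interior of each ear to one vertex. Let $W$ be the set of these vertices.

In both cases $N=|H|+p\le k$. Also $\Gamma$ is non-Hamiltonian, since $G$ has no long cycle. So Lemma 8 applies.

If Lemma 8(ii) holds, then $N=k=2\ell+2$ and $p=q=|C|$. Lemma 4 gives $q\ge2$. By (4) there is at most one heavy vertex, and Lemma 2 gives (b).

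**The components of $\Gamma-S$.** Now let $S$ be as in Lemma 8(i). Put $c=|S|\le\ell$ and $r=\ell+1-c$. Making $H$ a clique makes $\Gamma$ Hamiltonian, so at least two components of $\Gamma-S$ meet $H$.

Each such component has at least $r$ vertices in $H$. Call it *full* if it has exactly $r$ vertices. It is then a clique complete to $S$, and $S\subseteq H$.

Let $A$ be a largest component meeting $H$, and let $B$ be another one. There are at least $c-1$ further components, and
$$c+2r+(c-1)=2\ell+1\ge N-1.\tag{5}$$
So $B$ is full and $|A|\le r+1$. Lemma 4 gives $c\ge2$.

The single-vertex components in $W$ correspond to ears of the system, and so form a linear forest $L$ on $S$. A full component can link any two paths of $L$. When we pass from $\Gamma$ to $G$ below, contracted ears are restored.

**Case 1: $|A|=r$.** Every component is full or is a vertex of $W$. Link the paths of $L$ into a single path, using full components other than $A$ and $B$. This gives a frame.

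If there are exactly $c+1$ components, the frame spans $\Gamma$, so it is long in $G$. This gives (a) if $c\ge3$. If $c=2$, the third component lies in $W$, so $H=A\cup B\cup S$ and (c) holds.

If there are more components, a full one is left over. By (5), $r=1$ and $k$ is even. So $G$ has a long frame of width $\ell$ or a clean $F(\ell)$, and (a) holds.

In the remaining cases $|A|=r+1$. By (5), $N=k=2\ell+2$, $p=q$, and there are exactly $c-1$ further components, all single vertices.

**Case 2: one of these single vertices is in $H$.** Then $r=1$ and $c=\ell$. There are $t\ge2$ full components, and $L$ has $t$ paths. If the edge $A$ can link two of these paths, then $t-2$ full components complete a long frame of width $\ell$, giving (a).

Such a link exists if $A$ contains a vertex $w\in W$. Indeed, the ear of $w$ has an end in $S$, which is an end of a path of $L$, and the other vertex of $A$ is complete to $S$.

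If $A\subseteq H$, each vertex of $A$ misses at most one vertex of $S$. So a link exists unless $t=2$ and one path of $L$ is a single vertex $u$ with no neighbour in $A$.

In that event, let $b,b'$ be the two full components. Then $H$ is split into $\{b,u,b'\}$, $A$ and $S\setminus\{u\}$. With the other path of $L$, these sets give a lopsided frame of width $\ell-1$. So (c) holds if $a<\ell-1$, and Lemma 2 gives (b) if $a=\ell-1$.

**Case 3: all these single vertices are in $W$.** Then $L$ is a single path through $S$, and $H\subseteq A\cup B\cup S$ is split.

Suppose that $q\ge2$ and $c\le a$. A heavy vertex of $W$ must lie in $A\setminus H$, which has at most one vertex. So (4) and Lemma 2 give (b).

Otherwise $q=1$ or $c>a$. Since $1\le c-1\le q\le a$, we get $c=q+1\in\{2,a+1\}$, and hence $A\subseteq H$. If both ends of $L$ have neighbours in $A$, we have a lopsided frame, and (c) holds.

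Finally, suppose that an end $v$ of $L$ has no neighbour in $A$. Then $S\setminus\{v\}$ separates $H$, so $c\ge3$ and $c=a+1$. By the degree condition, $A$ and $B\cup\{v\}$ are cliques complete to $S\setminus\{v\}$. With $L$ they form the $F_2$-frame of width $a$, and (c) holds. ∎

## 6. Proofs of the theorems

To use the maximality hypothesis of Theorem 1, we need one more lemma.

**Lemma 10.** *If $G$ has a clique $K$ of order $k-b$ with $2\le b\le\ell-2$, then $G$ contains no member of a family satisfying (K2).*

*Proof.* Suppose that $P$ is a long $x$–$y$ path, and that the neighbourhoods $X$ of $x$ and $Y$ of $y$ on $P$ each have size at least $\ell$.

The set $X^-$ avoids $K$. Otherwise rotate $P$ to start in $K$, prolong it through the unused vertices of $K$, and apply (P) with degree sum at least $k-b-1+\ell\ge k$. Likewise $Y^+$ avoids $K$.

A path with both ends in $K$ and at least $b$ vertices outside $K$ extends to a long cycle. So it suffices to find a path with both ends in $K$ that contains all but at most two vertices of $X^-$ or of $Y^+$.

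Take two disjoint $P$–$K$ paths, starting at $u$ and $v$, with $u$ before $v$. Let $I$ be the set of vertices strictly between $u$ and $v$ on $P$.

Suppose that $X\cap I=\emptyset$, and let $x'$ be the last vertex of $X$. If $x'$ is after $u$, join $u$ to $v$ by $uPx\,x'Pv$. Otherwise there is an $xPx'$–$K$ path starting at $x'$, and we apply (M) and (L) to $xPx'$. Either way we miss at most one vertex of $X^-$. The case $Y\cap I=\emptyset$ is symmetric.

Otherwise let $z$ be the first vertex of $X\cup Y$ in $I$.

- If $z\in X$, let $z'$ be the last vertex of $Y\cap I$. The path $uPx\,zPz'\,yPv$ misses at most two vertices of $Y^+$.
- If $z\in Y$, let $z'$ be the last vertex of $X\cap I$. The path $uPx\,z'Pz\,yPv$ misses at most two vertices of $X^-$.

So no such $P$ exists. A copy of $F(\ell)$ that is not clean gives such a path, namely $zz'\Pi z''$ with $z,z',z''$ its vertices off $\Pi$. A clean copy gives $\omega(G)\le\ell+2<k-b$ by Lemma 6. ∎

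### Proof of Theorem 1

First let $\alpha=0$, so that $G$ is edge-maximal without a long cycle. Delete vertices of degree at most $\ell$ while possible, leaving a set $U$. Since $N_s(G)>h(\ell)$, we have $|U|\ge k-\ell$.

The set $U$ is a clique. Otherwise a longest path with both ends in $U$ is long, contrary to (P). So $\omega(G)=k-b$ with $b\le\ell$. Lemma 3 and convexity give $b<\beta$, as required.

Now let $\alpha\ge1$, and assume $|H|\ge k-a$. By (K1) and Lemma 5(ii), $G$ contains no long frame and no $F(\ell)$. So $|H|<k$ by Lemma 7, and $G^+$ has no long cycle by Lemma 9.

Extend $G^+$ to an edge-maximal graph $G^*$ without a long cycle. Write $\omega(G^*)=k-b$, so $b\le a$. Lemma 3 and convexity give $2\le b<\beta\le\ell-1$.

By Lemma 10, $G^*$ contains no member of $\mathcal K_{k,\alpha}$. The maximality of $G$ forces $G=G^*$. Hence $\omega(G)=k-b>k-\beta$. ∎

### Proof of Theorem 2

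If $\ell=2$, then $H=G$. Lemma 7 gives a pair $C$ and two vertices whose neighbourhood is $C$. Every ear on $C$ avoids one of these vertices, so has weight at most $k-4$. Lemma 1 gives the conclusion.

Let $\ell\ge3$ and $a=\ell-1$. Since $N_s(G)>h(a)$, we have $|H|\ge k-a$, and $H$ is not split by Lemma 2. Also $G^+$ has a long cycle. Otherwise Lemma 3, applied to an edge-maximal extension, would give $N_s(G)\le h(b)$ for some $2\le b\le a$, contrary to convexity.

If $G$ contains a clean $F(\ell)$, apply Lemma 6. Suppose that it contains a long frame of width $c\ge3$. By Lemma 5(ii), either $c=\ell$, or $k=10$ and $c=3$. So $|A|=|B|\le2$, and $G-C$ is a star forest by Lemma 5(i). For odd $k$ it is edgeless, so $G\subseteq H(n,k,\ell)$.

By Lemmas 9 and 7, the only remaining case is that $|H|\ge k$ and the frame of Lemma 7 has width 2.

**The case $\ell\ge4$.** As in [11], deleting an $(\ell-1)$-clique with two outside neighbours destroys at most
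$$\binom{\ell+1}s-\binom2s\le(\ell-1)\binom{\ell-1}{s-1}$$
copies of $K_s$. For $s=2$ this inequality says that $\ell\ge4$. For $s\ge3$ we have $\ell\ge5$, and
$$\binom{\ell+1}s\Big/\binom{\ell-1}{s-1}=\frac{\ell(\ell+1)}{s(\ell+1-s)}\le\frac{\ell(\ell+1)}{2(\ell-1)}\le\ell-1.$$
So by Lemma 7, for some $p\in\{\ell+1,k-\ell\}$,
$$N_s(G)\le\binom ps+(n-p)\binom{\ell-1}{s-1}\le h(\ell-1),$$
a contradiction.

**The case $\ell=3$.** We first show that no path in $G-C$ joins $A$ to $B$. Such a path would contain an ear on the frame from $A$ to $B$ or to the gap. In the first case there is a cycle through the whole frame. In the second there is a cycle through $A$, $B$, $C$, the ear and at least two gap vertices, so of length at least 9.

Thus every ear on $C$ avoids $A$ or $B$, and has weight at most $k-5$. By Lemma 1 we are done unless $k=8$ and there is a longest ear $P=p_0p_1p_2p_3p_4$ on $C$.

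An ear on $P$ from $p_i$ to $p_j$ has weight at most $\min\{2,|i-j|-1\}$. By Lemma 1, each component of $G-P$ is a star, and it has no two consecutive neighbours on $P$. It is a single vertex if it is adjacent to $p_2$ or has neighbourhood $\{p_1,p_3\}$. Moreover, ears through different components cannot have strictly interlacing ends, since they would lengthen $P$.

If some component is adjacent to $p_2$, then by symmetry it is also adjacent to $p_0$. No component is then adjacent to $p_1$.

Otherwise, by symmetry, no component is adjacent to both $p_1$ and $p_4$. Every component adjacent to $p_1$ is then a single vertex.

In both cases $G-\{p_0,p_3,p_4\}$ is a star forest. ∎

## References

1. J. A. Bondy, Large cycles in graphs, *Discrete Math.* 1 (1971), 121–132.
2. V. Chvátal, Tough graphs and Hamiltonian circuits, *Discrete Math.* 5 (1973), 215–228.
3. R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.
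4. P. Erdős and T. Gallai, On maximal paths and circuits of graphs, *Acta Math. Acad. Sci. Hungar.* 10 (1959), 337–356.
5. Z. Füredi, A. Kostochka and J. Verstraëte, Stability in the Erdős–Gallai theorems on cycles and paths, *J. Combin. Theory Ser. B* 121 (2016), 197–228.
6. Z. Füredi, A. Kostochka, R. Luo and J. Verstraëte, Stability in the Erdős–Gallai theorem on cycles and paths, II, *Discrete Math.* 341 (2018), 1253–1263.
7. N. Ji and D. Ye, The number of cliques in graphs covered by long cycles, arXiv:2112.00070.
8. G. N. Kopylov, On maximal paths and cycles in a graph, *Soviet Math. Dokl.* 18 (1977), 593–596.
9. R. Luo, The maximum number of cliques in graphs without long cycles, *J. Combin. Theory Ser. B* 128 (2018), 219–226.
10. J. Ma and B. Ning, Stability results on the circumference of a graph, *Combinatorica* 40 (2020), 105–147.
11. J. Ma and L.-T. Yuan, A clique version of the Erdős–Gallai stability theorems, arXiv:2010.13667.
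12. J. Ma and L.-T. Yuan, A stability result of the Pósa lemma, *SIAM J. Discrete Math.* 38 (2024).
13. B. Ning and L.-T. Yuan, Stability in Bondy's theorem on paths and cycles, arXiv:2207.13650.
14. H.-J. Voss, *Cycles and Bridges in Graphs*, Kluwer, 1991.
15. X. Zhu, E. Győri, Z. He, Z. Lv, N. Salia and C. Xiao, Stability version of Dirac's theorem and its applications for generalized Turán problems, *Bull. London Math. Soc.* 55 (2023), 1857–1873.
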